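# A short proof that locally acyclic cluster algebras are strongly F-regular and have canonical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benito, Muller, Rajchgot and Smith proved that locally acyclic cluster algebras are strongly $F$-regular in characteristic $p$. By reduction modulo $p$, they deduced that these algebras have canonical singularities in characteristic zero. We prove both statements directly, the first by taking a constant term and the second by computing a residue. The only result on cluster algebras that we assume is the Laurent phenomenon.

## 1. Introduction

**Theorem** ([BMRS, Theorems 4.6 and 4.8]). *Let $A$ be a locally acyclic cluster algebra over a field $k$.*

1. *If $k$ is $F$-finite of characteristic $p>0$, then $A$ is strongly $F$-regular.*
2. *If $k$ has characteristic zero, then $\operatorname{Spec}A$ has canonical singularities.*

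We allow skew-symmetrizable exchange matrices, with no rank or coprimality hypothesis. The field need not be perfect or algebraically closed.

### Previous work

The proof of (1) in [BMRS] starts from the theorem that an acyclic cluster algebra equals its upper cluster algebra [BFZ, Mu2]. It constructs a Frobenius splitting that is invariant under mutation. It then inducts on the number of mutable vertices, using two theorems of Hochster and Huneke [HH]: the strong $F$-regularity of regular rings and the test element criterion.

Part (2) is deduced from (1). The deduction uses a base change lemma for cluster algebras over $\mathbb Z$, Smith's theorem that singularities of $F$-rational type are rational [Sm], and the fact that Gorenstein rational singularities are canonical.

The singularities have since been classified in finite type [BFMS] and for star-shaped quivers [FS]. For the general theorem, recent papers such as [EFMS, FS] cite [BMRS], and I know of no other proof.

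### What is new

Muller showed that $\operatorname{Spec}A$ is covered by charts with equations
$$x_1y_1=P_1(z),\quad\dots,\quad x_my_m=P_m(z),$$
where the $P_i$ are nonzero Laurent polynomials in a separate set of variables [Mu1, Mu2]. We reprove this in §2.

Our contribution is to verify both definitions directly on these charts, using nothing about the $P_i$ except that they are nonzero.

* In characteristic $p$ (§3), every nonzero function has a multiple with constant term $1$. This gives the required splitting by an explicit formula.
* In characteristic zero (§4), a pole of the volume form would have to be simple and lie over some hypersurface $P_i=0$. The second condition forces the residue to vanish.

These two arguments are independent. They need no induction on quivers, mutation invariance of a splitting, test elements, reduction modulo $p$, or theory of rational singularities. Beyond basic commutative algebra, the whole proof uses only the Laurent phenomenon and the adjunction formula for smooth varieties.

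The tools themselves are familiar. The map $\pi$ in §3 is the standard Frobenius splitting of a torus, which [BMRS] apply to an exchange binomial. The form $\mu$ in §4 is, up to a unit, the log volume form of [BMRS, Appendix] and [GHK]. Studying its poles along divisorial valuations is standard in log Calabi–Yau geometry [GHK].

### Definitions

A *seed* consists of:

* algebraically independent elements $x_1,\dots,x_n$ over $k$, called a *cluster*;
* a division of the indices into *mutable* and *frozen* ones;
* an integer matrix $(b_{ji})$, with $j$ arbitrary and $i$ mutable, whose square mutable part is skew-symmetrizable.

For mutable $i$, put
$$M_i^+=\prod_{b_{ji}>0}x_j^{b_{ji}},\qquad M_i^-=\prod_{b_{ji}<0}x_j^{-b_{ji}},\qquad P_i=M_i^++M_i^-,\qquad y_i=P_i/x_i .$$
As in [BMRS], we assume that no column of the matrix is zero. This condition is preserved by mutation, and serves only to ensure $P_i\ne0$ in characteristic $2$.

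*Mutation* at $i$ replaces $x_i$ by $y_i$, negates row $i$ and column $i$, and adds $\frac12(|b_{ji}|b_{il}+b_{ji}|b_{il}|)$ to every other entry $b_{jl}$. The *cluster algebra* is the $k$-algebra generated by all clusters obtained by repeated mutation, together with the inverses of the frozen variables.

**Laurent phenomenon** ([FZ, Theorem 3.1]). *A cluster algebra is contained in the Laurent polynomial ring of each of its clusters.*

This is proved over $\mathbb Z$. It follows over $k$ because the images of the integral Laurent polynomials satisfy the same exchange relations.

For mutable $i,j$, draw an arrow $j\to i$ if $b_{ji}>0$, or equivalently if $b_{ij}<0$. The seed is *acyclic* if this graph has no directed cycle. A cluster algebra $A$ is *locally acyclic* if $\operatorname{Spec}A$ is covered by open sets $\operatorname{Spec}A[1/d]$, where each $A[1/d]$ is a cluster algebra that is obtained by freezing variables in a seed of $A$ and has an acyclic seed.

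## 2. The charts

Let $R=k[z_1^{\pm1},\dots,z_r^{\pm1}]$ and let $P_1,\dots,P_m\in R$ be nonzero. Let $x_1,\dots,x_m$ be indeterminates, and put $y_i=P_i/x_i$. We call
$$B=R[x_1,y_1,\dots,x_m,y_m]\ \subseteq\ L=R[x_1^{\pm1},\dots,x_m^{\pm1}]$$
a *chart*. It is graded by the multidegree in $x$. Since $x_iy_i\in R$, we have
$$B=\bigoplus_{a\in\mathbb Z^m}R\,e_a,\qquad\text{where}\quad e_a=\prod_{a_i>0}x_i^{a_i}\prod_{a_i<0}y_i^{-a_i}\ \in\ R\,x^a. \tag{$*$}$$

**Lemma** (Muller). *Let $A$ be a locally acyclic cluster algebra and $\mathfrak p$ a prime ideal. There is $d\in A\setminus\mathfrak p$ such that $A[1/d]$ is a chart and is normal.*

The proof combines arguments from [Mu1, §5] and [Mu2, §4.1]; the latter adapts [BFZ, Lemma 6.2].

*Proof.* After localizing, we may assume that $A$ has an acyclic seed. Let $S=\{i:x_i\in\mathfrak p\}$. Frozen variables are units, so every index in $S$ is mutable.

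Suppose that $j\to i$ with $i,j\in S$. Then $M_i^+\in\mathfrak p$, so $M_i^-=x_iy_i-M_i^+\in\mathfrak p$, so $i\to l$ for some $l\in S$. Repeating this produces a directed cycle, which is impossible. Hence $b_{ij}=0$ for all $i,j\in S$.

Renumber so that $S=\{1,\dots,m\}$, call the other variables of the cluster $z_1,\dots,z_r$, and put $d=z_1\cdots z_r\notin\mathfrak p$. Then $P_1,\dots,P_m$ lie in $R$, so they define a chart $B$.

Mutation at one index of $S$ changes neither the columns nor the binomials belonging to the other indices of $S$. So for every $T\subseteq S$, replacing $x_i$ by $y_i$ for all $i\in T$ gives a cluster. Its Laurent ring is
$$L_T=R[\,y_i^{\pm1}\ (i\in T),\ \ x_i^{\pm1}\ (i\in S\setminus T)\,].$$
By the Laurent phenomenon,
$$B\ \subseteq\ A[1/d]\ \subseteq\ \bigcap_{T\subseteq S}L_T .$$
Each $L_T$ is a $\mathbb Z^m$-graded subring of $\operatorname{Frac}(R)[x_1^{\pm1},\dots,x_m^{\pm1}]$. For $T=\{i:a_i<0\}$, its part of degree $a$ is $Re_a$. So the intersection lies in $B$, and both inclusions are equalities. Finally, an intersection of normal domains with the same fraction field is normal. ∎

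By quasi-compactness, finitely many charts $A[1/d_j]$ cover $\operatorname{Spec}A$. In particular $A$ is normal. It is also finitely generated over $k$, since finite generation can be checked on such a cover.

## 3. Characteristic $p$: proof of (1)

For a power $q$ of $p$, write $A^q$ for the subring of $q$-th powers. Since $k$ is $F$-finite and $A$ is finitely generated, $A$ is a finite $A^q$-module. Strong $F$-regularity means that for every nonzero $c\in A$ there are a power $q$ and an $A^q$-linear map $A\to A^q$ sending $c$ to $1$. We first construct such maps on a chart $B\subseteq L$.

**A projection.** Choose a $k^q$-linear map $\sigma\colon k\to k^q$ with $\sigma(1)=1$. For $\lambda\in k$ and a Laurent monomial $w$ in $z$ and $x$, put
$$\pi(\lambda w)=\begin{cases}\sigma(\lambda)\,w&\text{if $q$ divides every exponent of $w$,}\\ 0&\text{otherwise.}\end{cases}$$
This defines an $L^q$-linear map $\pi\colon L\to L^q$ with $\pi(R)\subseteq R^q$.

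Let $f\in R$. If $a\notin q\mathbb Z^m$, then $\pi(fe_a)=0$, because $fe_a\in Rx^a$. If $a=qb$, then $e_a=e_b^{\,q}$, so $\pi(fe_a)=\pi(f)e_b^{\,q}\in B^q$. By $(*)$, we conclude that $\pi(B)\subseteq B^q$.

**A multiple with constant term 1.** Let $c=\sum c_ae_a\in B$ be nonzero, and choose $a$ with $c_a\neq0$. The degree zero part of $e_{-a}c$ is
$$c_ae_ae_{-a}=c_a\prod_iP_i^{|a_i|},$$
a nonzero Laurent polynomial in $z$. Let $u$ be one of its nonzero terms. Then $u$ is a unit of $R$, so $s=u^{-1}e_{-a}$ lies in $B$, and the Laurent polynomial $sc\in L$ has constant term $1$.

Once $q$ exceeds the absolute value of every exponent in $sc$, the map $\pi$ kills all its other terms. So for every large $q$,
$$\psi\colon B\to B^q,\qquad \psi(f)=\pi(sf),$$
is $B^q$-linear and sends $c$ to $1$.

**Gluing.** Let $c\in A$ be nonzero. Take such a map $\psi_j$ on each chart $A[1/d_j]$ of a finite cover, with a common $q$. Since $A$ is a finite $A^q$-module, there is an $N$ with $d_j^{Nq}\psi_j(A)\subseteq A^q$ for all $j$. Write $1=\sum_j g_jd_j^N$ with $g_j\in A$. Then $\sum_j(g_jd_j^N)^q\,\psi_j$ is an $A^q$-linear map $A\to A^q$ sending $c$ to $1$. ∎

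## 4. Characteristic zero: proof of (2)

Having canonical singularities is a local property, so by the Lemma it suffices to treat $V=\operatorname{Spec}B$ for a normal chart $B$. This variety has dimension $r+m$. Put
$$\eta=dz_1\wedge\dots\wedge dz_r,\qquad \mu=\eta\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_m}{x_m}.$$
We prove two claims.

* **(a)** The form $\mu$ is regular and nowhere zero on the smooth locus of $V$.
* **(b)** If $V'\to V$ is a birational morphism from a smooth variety, then $\mu$ has no pole along any prime divisor $E\subset V'$.

By (a), the canonical divisor $K_V=\operatorname{div}\mu$ is zero, hence Cartier, and the discrepancy of $E$ is $\operatorname{ord}_E\mu$. By (b), every discrepancy is nonnegative. This is the definition of canonical singularities.

**Proof of (a).** Let $F_i=X_iY_i-P_i$ in the polynomial ring $R[X_1,Y_1,\dots,X_m,Y_m]$. Modulo the $F_i$, this ring is spanned over $R$ by the monomials divisible by no $X_iY_i$. These monomials map bijectively to the basis $(e_a)$ of $B$. Hence
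$$B\cong R[X,Y]/(F_1,\dots,F_m).$$

Thus $V$ has codimension $m$ in the smooth variety $\operatorname{Spec}R[X,Y]$, and $dF_1,\dots,dF_m$ form a basis of the conormal bundle on the smooth locus of $V$. By adjunction, the canonical bundle of that locus is generated by the unique top form $\nu$ satisfying
$$\nu\wedge dF_1\wedge\dots\wedge dF_m=\eta\wedge dX_1\wedge\dots\wedge dX_m\wedge dY_1\wedge\dots\wedge dY_m$$
along it. Since $dF_i\equiv X_i\,dY_i$ modulo $dX_i,dz_1,\dots,dz_r$, the form $\mu$ satisfies this equation on the dense open set $x_1\cdots x_m\neq0$. So $\nu=\mu$.

**Proof of (b).** Let $\mathcal O\supseteq B$ be the local ring of $V'$ at the generic point of $E$, and let $t$ be a uniformizer. Call a form *regular* if it lies in $\bigwedge^\bullet\Omega_{\mathcal O/k}$. For example, $\eta$ is regular. Write $x_i=u_it^{v_i}$ with $u_i\in\mathcal O^\times$ and $v_i\ge0$. Since $dx_i/x_i=du_i/u_i+v_i\,dt/t$ and $dt\wedge dt=0$, we have
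$$\mu=\eta\wedge\alpha+\frac{dt}{t}\wedge\eta\wedge\beta \tag{$**$}$$
with $\alpha$ and $\beta$ regular. If every $v_i$ is zero, we may take $\beta=0$, and we are done.

Otherwise some $x_i$ vanishes on $E$, and hence so does $P_i(z)=x_iy_i$. As $P_i\ne0$, the images of $z_1,\dots,z_r$ in $k(E)$ are algebraically dependent over $k$. In characteristic zero their differentials are then linearly dependent, so $\eta$ restricts to zero on $E$.

Since $\Omega_{k(E)/k}=\Omega_{\mathcal O/k}/(t\,\Omega_{\mathcal O/k}+\mathcal O\,dt)$, this means that
$$\eta=t\,\eta_1+dt\wedge\eta_2$$
with $\eta_1,\eta_2$ regular. Therefore $\frac{dt}{t}\wedge\eta=dt\wedge\eta_1$ is regular, and by $(**)$ so is $\mu$. ∎
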